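\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The characterization of monotone Hopf-harmonics]
{A short proof of the characterization of\\ monotone Hopf-harmonics}
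\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31C45; Secondary 35J25, 58E20, 46E35}
\keywords{Hopf-Laplace equation, monotone mappings, nonnegative Jacobian,
Courant--Lebesgue lemma, topological degree}

\begin{abstract}
Kangasniemi, Koski and Onninen showed that, under homeomorphic Sobolev
boundary conditions, the monotone solutions of the Hopf-Laplace equation are
exactly those with nonnegative Jacobian. We give a short and elementary
proof. Interior continuity, boundary continuity and the connectedness of
fibers all follow from one vanishing principle for real-valued Sobolev
functions, which comes from the argument principle. The proof also removes
the Lipschitz assumption on the target domain.
\end{abstract}

\maketitle

\section{Introduction}

In Geometric Function Theory and in Nonlinear Elasticity, one would like to
detect from the derivative of a deformation that it does not fold. For a
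continuous map $h$, the relevant topological property is Morrey's
\emph{monotonicity}~\cite{Mor}: each fiber $h^{-1}\{y\}$ is connected. The
natural analytic condition is that the Jacobian
$J_h=\abs{h_z}^2-\abs{h_{\bar z}}^2$ be nonnegative. For general planar
$W^{1,2}$-maps this condition implies neither continuity nor monotonicity,
even if the boundary values are those of the identity; see
\cite[Section 8]{KKO}.

The situation changes for maps that are stationary for the Dirichlet energy
under changes of the independent variable. These are the solutions of the
\emph{Hopf-Laplace equation}
\begin{equation}\label{eq:HL}
	\frac{\partial}{\partial\bar z}\bigl(h_z\,\overline{h_{\bar z}}\bigr)=0,
\end{equation}
understood in the sense of distributions. Iwaniec and Onninen~\cite{IOhopf}
introduced the monotone solutions under the name \emph{monotone
Hopf-harmonics}, and Kangasniemi, Koski and Onninen \cite[Theorem 1.1]{KKO}
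characterized them by the sign of the Jacobian. We give a simpler proof of
their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
	Let $\X,\Y\subset\C$ be bounded, simply connected Jordan domains. Suppose
	that $f\in C(\overline{\X},\C)\cap W^{1,2}(\X,\C)$ restricts to an
	orientation-preserving homeomorphism of $\partial\X$ onto $\partial\Y$. For
	a solution $h\in f+W^{1,2}_0(\X,\C)$ of \eqref{eq:HL}, the following are
	equivalent:
	\begin{enumerate}
		\item\label{it:jac} $J_h\ge0$ almost everywhere in $\X$;
		\item\label{it:mon} $h$ has a representative which is a continuous
		monotone map of $\overline{\X}$ onto $\overline{\Y}$.
	\end{enumerate}
\end{thm}

The statement in~\cite{KKO} is the case where $\Y$ is Lipschitz and $f$ is a
homeomorphism of $\overline{\X}$ onto $\overline{\Y}$. The notation $\X$,
$\Y$, $f$ remains fixed throughout the paper.

\subsection{Earlier work}
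The only earlier proof of which we are aware is that of~\cite{KKO}. It starts
from the local Lipschitz regularity theorem of Iwaniec, Kovalev and
Onninen~\cite{IKOlip}. The fibers are then studied before $h$ is known to be
continuous up to the boundary. This step uses symmetrization of condensers, a
degree adapted to Sobolev boundary values, and Strebel's theorems on the
endpoints of trajectories of integrable quadratic differentials
\cite[\S19]{Str}. Boundary continuity comes last, by way of a theorem of
Sierpi\'nski and a bilipschitz flattening of $\partial\Y$. The implication
\eqref{it:mon}~$\Rightarrow$~\eqref{it:jac} is deduced from the approximation
of monotone Sobolev maps by homeomorphisms~\cite{IOmono}.

None of these results is used below. We rely only on textbook facts about
Sobolev functions, holomorphic functions, plane curves and the Brouwer degree.

\subsection{Main ideas of the proof}
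The equation enters only through Proposition~\ref{prop:vanishing}. It says
that a function $u\in W^{1,2}_0(\X)$ must vanish if, on the set where
$u\neq0$, it is a function of $h$ and $J_h=0$. No continuity of $h$ is
assumed. The reason is that a generic level set of $u$ would otherwise
contain a closed curve around which the holomorphic function
$h_z\overline{h_{\bar z}}$ has winding number $-2$.

We apply this principle twice. For truncated coordinates of $h$, it is a
maximum principle, and it gives continuity at all points of $\overline{\X}$ at
once. For bump functions of $h$, it shows that each separate piece of a fiber
inside $\X$ has positive degree. Since continuity has been proved first, the
classical degree is available, and monotonicity follows in a few lines.

Several ingredients are borrowed. The idea of excluding regions of zero
Jacobian by means of vertical trajectories, and then counting degrees, is
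from \cite[Section 6]{KKO}. That a Lipschitz solution is constant along
vertical arcs in such a region is \cite[Lemma 2.6]{IOhopf}.
Corollary~\ref{cor:asymptotic} plays the role of \cite[Lemma 3.7]{KKO}. The
absence of closed trajectories in a simply connected domain is classical; see
\cite[\S14]{Str}. Proving continuity by truncation and an oscillation estimate
on circles is the standard method for mappings of finite
distortion~\cite{VG,Man,IKOfd}, where the distortion inequality forces the
truncation to vanish. Our contribution is to replace that inequality by
Proposition~\ref{prop:vanishing}, and to reorder the proof accordingly.

\section{Sobolev boundary conditions}

The space $W^{1,2}_0(\X,\C)$ is the closure of $C^\infty_0(\X,\C)$ in
$W^{1,2}(\X,\C)$, and its elements are extended by zero to $\C$. We need the
following form of the Courant--Lebesgue lemma~\cite{Cou}.

\begin{lemma}\label{lem:circles}
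	Let $v\in W^{1,2}_0(\X,\C)$ be continuous on an open, possibly empty, set
	$G\subset\X$. Then there are $v_j\in C^\infty_0(\X,\C)$, converging to $v$
	in $W^{1,2}$, with the following property. For every $p\in\C$ and $\eps>0$
	there is a circle $S$, with center $p$ and radius less than $\eps$, on which
	$v_j$ converges uniformly to a function $v_S$ satisfying
	\[
		\osc_S v_S<\eps,\qquad v_S=0\ \text{ on } S\setminus\X,\qquad
		v_S=v\ \text{ on } S\cap G.
	\]
\end{lemma}
\begin{proof}
	Choose $v_j$ with $\sum_j\norm{v_j-v}_{W^{1,2}}^2<\infty$, and let $S_r$ be
	the circle with center $p$ and radius $r$. By Fubini's theorem, for almost
	every $r$ we have $v_j\to v$ and $Dv_j\to Dv$ in $L^2(S_r)$. For such $r$
	the sequence $v_j$ is Cauchy in $W^{1,2}(S_r)$, and so it converges
	uniformly on $S_r$. The limit is continuous and vanishes off $\X$. It equals
	$v$ almost everywhere on $S_r$, hence everywhere on $S_r\cap G$. Its
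	oscillation is at most $\ell(r)=\int_{S_r}\abs{Dv}$. By the Cauchy--Schwarz
	inequality,
	\[
		\int_0^\eps \ell(r)^2\,\frac{\dd r}{r}\le 2\pi\int_{\X}\abs{Dv}^2<\infty .
	\]
	Therefore $\ell(r)<\eps$ for a set of $r\in(0,\eps)$ of positive measure.
\end{proof}

For $v$ and $G$ as in the lemma, we call $c$ an \emph{asymptotic value} of $v$
at $p\in\C$ if there is a connected set $A\subset G\setminus\{p\}$ such that
$p\in\overline{A}$ and $v(z)\to c$ as $z\to p$ in $A$.

\begin{cor}\label{cor:asymptotic}
	At each point $p$, the function $v$ has at most one asymptotic value. If
	$p\in\partial\X$, this value can only be $0$.
\end{cor}
\begin{proof}
	Let $c,c'$ be asymptotic values at $p$, along $A$ and $A'$. By
	connectedness, all small circles centered at $p$ meet both sets. For small
	$\eps$, the circle $S$ of Lemma~\ref{lem:circles} thus contains points
	$z\in A$ and $z'\in A'$, and $\abs{v(z)-v(z')}<\eps$. Letting $\eps\to0$
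	gives $c=c'$. If $p\in\partial\X$, then $S$ also meets $\partial\X$, where
	$v_S=0$. Hence $\abs{v(z)}<\eps$, and $c=0$.
\end{proof}

Taking $v=h-f$ and $A=G=\X$, we see in particular that
\begin{equation}\label{eq:boundary}
	h=f \text{ on }\partial\X\qquad\text{if } h\in f+W^{1,2}_0(\X,\C)
	\text{ is continuous on }\overline{\X}.
\end{equation}

\section{The Hopf-Laplace equation}

We now prove the vanishing principle.

\begin{prop}\label{prop:vanishing}
	Let $h\in W^{1,2}(\X,\C)$ solve \eqref{eq:HL}, and let $\psi\in C^1(\C,\R)$
	have bounded gradient. Suppose that $u\in W^{1,2}_0(\X,\R)$ satisfies
	\[
		u=\psi\circ h\quad\text{and}\quad J_h=0\qquad
		\text{almost everywhere on }\{u\neq0\}.
	\]
	Then $u=0$ almost everywhere.
\end{prop}
\begin{proof}
	By Weyl's lemma, $\varphi=h_z\overline{h_{\bar z}}$ is holomorphic in $\X$.
	Two Sobolev functions have the same derivative almost everywhere on the set
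	where they agree. Hence, at almost every point of $\X$, either $Du=0$ or
	\begin{equation}\label{eq:degenerate}
		Du=D\psi(h)\,Dh\qquad\text{and}\qquad
		\abs{h_z}^2=\abs{h_{\bar z}}^2=\abs{\varphi}.
	\end{equation}
	If $\varphi\equiv0$, this gives $Du=0$ almost everywhere, and so $u=0$. We
	may thus assume that the zero set $Z$ of $\varphi$ is discrete in $\X$. Then
	$Z$ is countable and $G=\X\setminus Z$ is a domain.

	\smallskip
	\emph{Step 1: $u$ is locally a function of one variable.}
	A vector $\tau\in\C$ is \emph{vertical} at $z\in G$ if $\varphi(z)\tau^2<0$.
	At a point where \eqref{eq:degenerate} holds, a vertical vector satisfies
	\[
		\abs{Dh\,\tau}^2=\abs{h_z\tau+h_{\bar z}\bar\tau}^2
		=2\abs{\varphi}\abs{\tau}^2+2\Re(\varphi\tau^2)=0 .
	\]
	So the derivative of $u$ in the vertical direction vanishes almost
	everywhere.

	Near each point of $G$, a primitive $\zeta$ of $\sqrt{\varphi}$ is a
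	conformal coordinate, and the vertical vectors are the nonzero tangents to
	the curves $\Re\zeta=\text{const}$. Cover $G$ by countably many open sets
	$Q\Subset G$, each of which is a square with sides parallel to the axes in
	such a coordinate. On $Q$, the weak derivative of $u$ with respect to
	$\Im\zeta$ is zero. Therefore
	\begin{equation}\label{eq:onevariable}
		u=a_Q(\Re\zeta)\qquad\text{almost everywhere in }Q,
	\end{equation}
	where $a_Q$ is a $W^{1,2}$-function on a bounded interval, which we take to
	be absolutely continuous. These continuous local representatives agree on
	overlaps. We may hence assume that $u$ is continuous in $G$ and that
	\eqref{eq:onevariable} holds everywhere in $Q$.

	\smallskip
	\emph{Step 2: almost every level set is a smooth curve.}
	By Banach's indicatrix formula \cite[Chapter IX]{Saks},
	\[
		\int_\R \#\,a_Q^{-1}\{c\}\dd c=\int\abs{a_Q'}<\infty .
	\]
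	Thus, for all $c$ outside a null set $N\subset\R$, every $a_Q^{-1}\{c\}$ is
	finite. For such $c$, the level set $L_c=\{z\in G: u(z)=c\}$ meets each $Q$
	in finitely many full segments $\Re\zeta=\text{const}$. So $L_c$ is a smooth
	one-dimensional submanifold without boundary. It is closed in $G$, and its
	tangents are vertical.

	\smallskip
	\emph{Step 3: a closed level curve.}
	Suppose that $u\not\equiv0$. Since $u\in W^{1,2}_0(\X,\R)$, it is not
	constant, and so $u(G)$ is a nondegenerate interval. By
	Corollary~\ref{cor:asymptotic}, the asymptotic values of $u$ at the points
	of $Z\cup\partial\X$ form a countable set. Pick $c\in u(G)\setminus N$
	outside this set, and let $\Gamma$ be a component of $L_c$. If
	$\overline{\Gamma}$ contained a point of $Z\cup\partial\X$, then $c$ would
	be an asymptotic value there. Hence $\overline{\Gamma}\subset G$, and since
	$\Gamma$ is closed in $G$, it is compact. It is therefore a smooth Jordan
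	curve.

	Let $\gamma$ be a regular counterclockwise parametrization of $\Gamma$. The
	tangent $\dot\gamma$ winds once around the origin, by the theorem of turning
	tangents. Since $\varphi(\gamma)\dot\gamma^2<0$, the curve
	$\varphi\circ\gamma$ has winding number $-2$ around the origin. But $\X$ is
	simply connected, so by the argument principle this winding number counts
	the zeros of $\varphi$ inside $\Gamma$. This is a contradiction.
\end{proof}

\begin{rem}
	Simple connectivity cannot be dropped. On the annulus
	$\{-1<\log\abs{z}<1\}$, the real-valued function
	$h(z)=1-\bigl|\log\abs{z}\bigr|$ has zero boundary values and zero Jacobian,
	and $h_z\overline{h_{\bar z}}=1/(4z^2)$. The conclusion fails for $u=h$.
\end{rem}

\section{Continuity up to the boundary}

The first application of Proposition~\ref{prop:vanishing} treats interior and
boundary points together.

\begin{prop}\label{prop:continuity}
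	Let $h\in f+W^{1,2}_0(\X,\C)$ solve \eqref{eq:HL}, with $J_h\ge0$ almost
	everywhere. Then $h$ has a representative which is continuous on
	$\overline{\X}$.
\end{prop}
\begin{proof}
	Apply Lemma~\ref{lem:circles} to $v=h-f$ with $G=\emptyset$, and set
	$h_j=f+v_j$. Fix $p\in\overline{\X}$ and $\eps>0$. The lemma and the
	continuity of $f$ give an open disk $B$ centered at $p$, with boundary $S$,
	such that $\osc_S v_S<\eps$ and $\abs{f-f(p)}<\eps$ on
	$\overline{\X}\cap\overline{B}$. Let $\Omega=\X\cap B$.

	Let $a$ be a value of $v_S$. For large $j$ we have $\abs{v_j-a}<\eps$ on
	$S$. The same bound holds on $\partial\X\cap\overline{B}$. Indeed, if this
	set is nonempty, then the connected unbounded set $\C\setminus\X$ meets $S$,
	and $v_j=0$ on all of $\C\setminus\X$. With $b=f(p)+a$, it follows that
	\begin{equation}\label{eq:onboundary}
		\abs{h_j-b}<2\eps\quad\text{on }\partial\Omega\qquad\text{for large } j.
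	\end{equation}

	We transfer this bound to the inside of $\Omega$. For
	$\lambda\in\{\pm1,\pm i\}$, put
	\[
		\psi(y)=\Re\bigl(\lambda(y-b)\bigr)-2\eps,\qquad
		u=\chi_\Omega\,(\psi\circ h)^+ .
	\]
	By \eqref{eq:onboundary}, the functions $\chi_\Omega(\psi\circ h_j)^+$ have
	compact support in $\Omega$ for large $j$. They form a bounded sequence in
	$W^{1,2}_0(\X,\R)$ and converge to $u$ in $L^2$. Hence
	$u\in W^{1,2}_0(\X,\R)$. With $w=\Im(\lambda h)$, we obtain
	\[
		\int_{\{u>0\}}J_h=\int_\X \dd u\wedge\dd w=0 .
	\]
	Here the first equality uses $J_{\lambda h}=J_h$. The second is integration
	by parts for $u\in C^\infty_0(\X)$, and follows in general by density. Since
	$J_h\ge0$, we conclude that $J_h=0$ almost everywhere on $\{u>0\}$.
	Proposition~\ref{prop:vanishing} now gives $u=0$. The four choices of
	$\lambda$ yield $\abs{h-b}\le3\eps$ almost everywhere in $\Omega$.

	Thus, for every $p\in\overline{\X}$, the essential oscillation of $h$ on
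	$\X\cap B(p,r)$ tends to zero with $r$. The limit of the averages of $h$
	over these sets is the required representative.
\end{proof}

\section{Degree theory}

Let $U\subset\C$ be bounded and open, let $g\in C(\overline{U},\C)$, and let
$y\notin g(\partial U)$. We use the following standard properties of the
integer-valued Brouwer degree $\deg(g,y,U)$; see~\cite{FG}.
\begin{enumerate}[label=(D\arabic*)]
	\item\label{D:local} The degree is locally constant in $y$, and it vanishes
	if $y\notin g(U)$.
	\item\label{D:add} If $U_1,\dots,U_k$ are disjoint open subsets of $U$
	covering $g^{-1}\{y\}$, then $\deg(g,y,U)=\sum_i\deg(g,y,U_i)$.
	\item\label{D:winding} If $U$ is a Jordan domain, the degree is the winding
	number of $g\vert\partial U$ around $y$.
	\item\label{D:integral} If also $g\in W^{1,2}(U,\C)$, then for all
	$\eta\in C^\infty_0(\C\setminus g(\partial U))$,
	\[
		\int_U\eta(g)\,J_g=\int_\C\eta(y)\deg(g,y,U)\dd y .
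	\]
\end{enumerate}
Property \ref{D:integral} reduces to its classical smooth version. Indeed,
replace $U$ by an open set $U'\Subset U$ containing the compact set
$g^{-1}(\supp\eta)$, and mollify. The mollified maps converge to $g$ uniformly
on $\overline{U'}$ and in $W^{1,2}(U',\C)$, so both sides pass to the limit.

If $h\in f+W^{1,2}_0(\X,\C)$ is continuous on $\overline{\X}$, then
\eqref{eq:boundary} and \ref{D:winding} give
\begin{equation}\label{eq:total}
	\deg(h,y,\X)=
	\begin{cases}
		1 & \text{for } y\in\Y,\\
		0 & \text{for } y\notin\overline{\Y}.
	\end{cases}
\end{equation}

The second application of Proposition~\ref{prop:vanishing} is as follows.

\begin{lemma}\label{lem:positive}
	Let $h\in C(\overline{\X},\C)\cap W^{1,2}(\X,\C)$ solve \eqref{eq:HL}, with
	$J_h\ge0$ almost everywhere. If $U\subset\X$ is open and
	$y\in h(U)\setminus h(\partial U)$, then $\deg(h,y,U)\ge1$.
\end{lemma}
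\begin{proof}
	Take a smooth $\eta\ge0$ with $\eta(y)>0$, supported in a disk around $y$
	that misses $h(\partial U)$. The function $u=\chi_U\,(\eta\circ h)$ has
	compact support in $U$, so it is continuous and lies in $W^{1,2}_0(\X,\R)$.
	It is not identically zero, because $y\in h(U)$. By
	Proposition~\ref{prop:vanishing}, we must have $J_h>0$ on a subset of
	$\{u>0\}$ of positive measure. Hence \ref{D:local} and \ref{D:integral} give
	\[
		\deg(h,y,U)\int_\C\eta=\int_U\eta(h)\,J_h>0 . \qedhere
	\]
\end{proof}

\section{Connectedness of fibers}

It remains to assemble the two implications of Theorem~\ref{thm:main}.

\begin{proof}[Proof that \eqref{it:jac} implies \eqref{it:mon}]
	By Proposition~\ref{prop:continuity} and \eqref{eq:boundary}, we may assume
	that $h$ is continuous on $\overline{\X}$ and equals $f$ on $\partial\X$.
	By \eqref{eq:total} and \ref{D:local}, $h$ attains every value in $\Y$. By
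	\eqref{eq:total} and Lemma~\ref{lem:positive} with $U=\X$, it attains no
	value outside $\overline{\Y}$. Thus $h(\overline{\X})=\overline{\Y}$.

	Suppose that a fiber $h^{-1}\{y\}$ is the union of two disjoint nonempty
	compact sets $K_1$ and $K_2$. As $f$ is injective on $\partial\X$, at most
	one of them meets $\partial\X$; say $K_1\subset\X$. Choose an open set
	$U_1\supset K_1$ with $\overline{U_1}\subset\X\setminus K_2$. By
	Lemma~\ref{lem:positive}, $\deg(h,y,U_1)\ge1$. By \ref{D:local}, the set
	$h(U_1)\subset\overline{\Y}$ then contains a disk around $y$. Every disk
	centered on the Jordan curve $\partial\Y$ meets $\C\setminus\overline{\Y}$,
	so $y\in\Y$.

	Consequently $K_2$ also misses $\partial\X$, and it lies in
	$U_2=\X\setminus\overline{U_1}$. Now \eqref{eq:total}, \ref{D:add} and
	Lemma~\ref{lem:positive} give
	\[
		1=\deg(h,y,\X)=\deg(h,y,U_1)+\deg(h,y,U_2)\ge2 .
	\]
	This contradiction shows that $h$ is monotone.
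\end{proof}

The converse does not use the equation. We need the area inequality
\begin{equation}\label{eq:area}
	\int_E\abs{J_h}\le\int_\C\#\bigl(E\cap h^{-1}\{y\}\bigr)\dd y ,
\end{equation}
which holds for every planar Sobolev map $h$ and every Borel subset $E$ of its
domain; see~\cite{Haj}.

\begin{proof}[Proof that \eqref{it:mon} implies \eqref{it:jac}]
	Let $B\Subset\X$ be a disk and let $y\notin h(\partial B)$. Being connected,
	the fiber $h^{-1}\{y\}$ either misses $\overline{B}$ or lies in $B$. In the
	first case $\deg(h,y,B)=0$. In the second, $\deg(h,y,B)=\deg(h,y,\X)\ge0$ by
	\ref{D:add} and \eqref{eq:total}. Hence \ref{D:integral} shows that
	$\int_B\eta(h)J_h\ge0$ for all nonnegative
	$\eta\in C^\infty_0(\C\setminus h(\partial B))$. Letting $\eta$ increase to
	the characteristic function of $\C\setminus h(\partial B)$, we get
	\[
		\int_{B\setminus E}J_h\ge0,\qquad\text{where }
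		E=\X\cap h^{-1}\bigl(h(\partial B)\bigr).
	\]

	Fix the center of $B$. For almost every radius, $h$ is absolutely continuous
	on $\partial B$, so $h(\partial B)$ has finite length and zero area. Then
	$J_h=0$ almost everywhere on $E$ by \eqref{eq:area}, and therefore
	$\int_B J_h\ge0$. The Lebesgue differentiation theorem gives $J_h\ge0$
	almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cou}
R. Courant, \emph{Dirichlet's principle, conformal mapping, and minimal
surfaces}, Interscience, New York, 1950.

\bibitem{FG}
I. Fonseca and W. Gangbo, \emph{Degree theory in analysis and applications},
Oxford University Press, 1995.

\bibitem{Haj}
P. Haj{\l}asz, \emph{Change of variables formula under minimal assumptions},
Colloq. Math. \textbf{64} (1993), 93--101.

\bibitem{IKOfd}
T. Iwaniec, P. Koskela and J. Onninen, \emph{Mappings of finite distortion:
monotonicity and continuity}, Invent. Math. \textbf{144} (2001), 507--531.

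\bibitem{IKOlip}
T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Lipschitz regularity for
inner-variational equations}, Duke Math. J. \textbf{162} (2013), 643--672.

\bibitem{IOmono}
T. Iwaniec and J. Onninen, \emph{Monotone Sobolev mappings of planar domains
and surfaces}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 159--181.

\bibitem{IOhopf}
T. Iwaniec and J. Onninen, \emph{Monotone Hopf-harmonics}, Arch. Ration. Mech.
Anal. \textbf{237} (2020), 743--777; arXiv:1812.02811.

\bibitem{KKO}
I. Kangasniemi, A. Koski and J. Onninen, \emph{Analytic characterization of
monotone Hopf-harmonics}, arXiv:2108.00258 (2021).

\bibitem{Man}
J. J. Manfredi, \emph{Weakly monotone functions}, J. Geom. Anal. \textbf{4}
(1994), 393--402.

\bibitem{Mor}
C. B. Morrey, \emph{The topology of (path) surfaces}, Amer. J. Math.
\textbf{57} (1935), 17--50.

\bibitem{Saks}
S. Saks, \emph{Theory of the integral}, 2nd ed., Monografie Matematyczne,
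vol.~7, 1937.

\bibitem{Str}
K. Strebel, \emph{Quadratic differentials}, Springer-Verlag, Berlin, 1984.

\bibitem{VG}
S. K. Vodop'yanov and V. M. Gol'dshtein, \emph{Quasiconformal mappings and
spaces of functions with generalized first derivatives}, Siberian Math. J.
\textbf{17} (1976), 399--411.

\end{thebibliography}

\end{document}
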